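# Probabilistic Hysteresis beyond the Quantum Kruskal Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Probabilistic hysteresis* is the failure of a small isolated system to return with certainty to its initial energy after a slow cycle of a control parameter. Classically the return probability follows from Kruskal's theorem. Simulations of the Bose-Hubbard dimer indicate that this value is recovered quantum mechanically when many levels are initially occupied, and a quantum Kruskal theorem has since been obtained for a single separatrix crossing. In this paper we derive the return probability from the Schrödinger equation of the dimer, without assuming dephasing or random phases. We take the particle number $N\to\infty$ with a sweep time $T\sim e^{\kappa N/2}$, which covers the crossover from classical hysteresis to quantum reversibility. We find that energy averaging removes the oscillations with $T$ but does *not* restore Kruskal's value, even with the separatrix corrected for tunneling. The limit is strictly larger, by an amount that we identify as a variance. This excess vanishes only as $1/\ln(1/\kappa)$ for $\kappa\to0$. For low-lying ensembles Kruskal's value tends to zero, while the true return probability has a positive limit that we give in closed form. Finally we locate the sharp threshold in $\kappa$ beyond which the cycle is reversible.

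## I. Introduction

### A. Irreversibility in a small isolated system

A classical system need not recover its initial energy when a parameter is slowly changed and then slowly changed back. If the cycle carries an ensemble across a separatrix, only part of it may return [1]. The returning fraction is fixed by the growth rates of phase space areas, according to the theorem of Kruskal, Neishtadt and Henrard [2].

### B. Quantum-classical correspondence

Bürkle and Anglin simulated the quantum version of this process in the Bose-Hubbard dimer [3,4]. The return probability of a single eigenstate oscillated with the sweep time, whereas that of a mixture of many eigenstates stayed close to the classical value. In Ref. [4] they explained this as ergodization by energy averaging. They attributed reversibility at extremely long times to macroscopic tunneling, and proposed a quantum Kruskal theorem as an open problem.

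Stabel and Anglin then obtained such a theorem for a lattice of Landau-Zener crossings [5]. Tunneling moves the separatrix to a contour that depends on the sweep rate, and unitarity makes a wide ensemble divide there in Kruskal's proportions. They have recently extended this result to the pendulum [6]. They have also computed the entropy production for incoherently averaged evolution, in a continuum limit of the lattice [7].

### C. The cyclic sweep as an echo

These results determine the *mean* occupation of the levels reached in one crossing. A cycle depends on more than the mean. Suppose that $M$ levels are initially occupied, and that the forward sweep populates level $m$ with probability $p_m/M$. By time reversal, this level returns to the initial shell with probability $p_m$. One therefore expects a return probability $\sum_m p_m^2/M$, which agrees with Kruskal's theorem only if the $p_m$ are uniform across the occupied band. Related time-reversal effects are known in driven qubits [8] and in Fock space [9].

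We will prove that this expectation is correct, show that the $p_m$ do not become uniform, and determine the size of the discrepancy. The quantum separatrix and the lattice model are due to Ref. [5]. Our contribution is the law for the complete cycle, its derivation from the unitary dynamics of the dimer, and the bounds on its deviation from Kruskal's theorem.

### D. Structure of the paper

Sec. II introduces the system and its semiclassical geometry and states the results. Sec. III derives the return probability, and Sec. IV estimates its excess over Kruskal's value. Sec. V treats the onset of reversibility, and Sec. VI concludes.

## II. Setup and semiclassical description

### A. Setup

In units of the tunneling rate $\Omega$, and up to a constant, the dimer is a spin $N/2$ with Hamiltonian

$$
\hat H=-\hat L_x+U\hat L_z^2+\Delta(t)\hat L_z,\qquad U<0. \tag{1}
$$

We use the variables

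$$
h=\frac{2}{N+1},\qquad \gamma=\frac1{|U|(N+1)},\qquad \sigma=\gamma\Delta ,
$$

and hold $\gamma\in(0,1)$ fixed, so that $u=UN\to-1/\gamma$ is supercritical. A separatrix exists for $|\sigma|<\sigma_c=(1-\gamma^{2/3})^{3/2}$. As in Ref. [4], the detuning rises linearly from $\sigma_I<-\sigma_c$ to $\sigma_0>\sigma_c$ in time $T$, and then retraces its path.

The initial state is $P/M$, where $P$ projects onto $M$ consecutive eigenstates. Their level numbers satisfy $hn\to I$, with $M\to\infty$ and $M/N\to0$.

Let $F$ be the propagator of the forward sweep. Because $\hat H$ is real, the backward propagator is the transpose $F^{\mathsf T}$. The probability to end in the initial shell is therefore exactly

$$
P_{\rm ret}=\frac1M\|PF^{\mathsf T}FP\|^2=\frac1M\operatorname{tr}(Q^{\mathsf T}Q),\qquad Q=FPF^\dagger . \tag{2}
$$

Here and below $\|\cdot\|$ is the Hilbert-Schmidt norm, and all energy eigenvectors are chosen real.

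### B. Semiclassical picture

The spectrum of (1) is known to be that of a particle in a potential [10]. Represent the $\hat L_z$ eigenstate $k$ by $e^{k\xi}/\sqrt{(N/2+k)!(N/2-k)!}$. Then $\hat L_z=\partial_\xi$ and $\hat L_x=\frac N2\cosh\xi-\sinh\xi\,\partial_\xi$. Extracting a factor $e^{(\sigma\xi+\gamma\cosh\xi)/h}$ from the wave function gives

$$
-h^2\psi''+V\psi=\varepsilon\psi,\qquad V=(\sigma+\gamma\sinh\xi)^2-2\gamma\cosh\xi , \tag{3}
$$

with energy $E=\varepsilon/(2\gamma h)$. These solutions have at most $N$ nodes, so they are the lowest $N+1$ states of (3).

Below the barrier there are four turning points $\xi_1<\dots<\xi_4$. We call the right well "upper" and the left well "lower", after the separatrix lobes of Ref. [4]. Their actions and the tunneling action are

$$
a=\frac1\pi\int_{\xi_3}^{\xi_4}\!\sqrt{\varepsilon-V}\,d\xi,\quad
b=\frac1\pi\int_{\xi_1}^{\xi_2}\!\sqrt{\varepsilon-V}\,d\xi,\quad
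\Theta=\int_{\xi_2}^{\xi_3}\!\sqrt{V-\varepsilon}\,d\xi .
$$

Mean-field Bohr-Sommerfeld quantization describes the same levels [11], so $a$ and $b$ are also the mean-field orbit areas in units of $\pi N$. The classical separatrix is the curve $\Theta=0$, on which we write $a=a_s(\sigma)$.

With $y=e^\xi$, the function $\mathcal P(y)=y^2(V-\varepsilon)$ is a quartic polynomial. We denote the integral of $dy/\sqrt{|\mathcal P|}$ by $\tau$ over a well and by $\tau_b$ over the barrier. Over $\xi>\xi_4$, $\xi<\xi_1$ and $y<0$ we denote it by $\tau_R$, $\tau_L$ and $\tau_0$.

**Lemma 1.** *Both wells have the same period $\tau$, and $b-a=2\sigma$. The function $\Theta(a,b)$ is symmetric, and*

$$
X\equiv-2\partial_b\Theta=\frac{\pi}{\tau}(2\tau_L+\tau_0),\qquad
Y\equiv-2\partial_a\Theta=\frac{\pi}{\tau}(2\tau_R+\tau_0). \tag{4}
$$

*For $\sigma>0$ we have $\tau_L<\tau_R$, including on the separatrix, and hence $X<Y$.*

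The relation $b-a=2\sigma$ corresponds to the equally spaced tunneling resonances known for uniaxial spins [12].

*Proof.* The integral $\int dy/\sqrt{\mathcal P}$ maps the upper half plane onto a rectangle. The wells form two opposite sides, so their periods agree. The barrier forms the third side, and the fourth has length $\tau_R+\tau_0+\tau_L=\tau_b$.

Extend $y$ by reflection to an elliptic function. Its mean is constant on lines parallel to the barrier side. On lines parallel to the wells its mean is constant except for a jump of $2\pi/(\gamma\tau)$ at the pole $y=\infty$. The same holds for $1/y$, with the opposite jump at $y=0$. Let $S_u,S_l,S_b$ be the means of $\sinh\xi$ over the upper well, lower well and barrier. Averaging over the rectangle in both orders gives

$$
S_u-S_l=\frac{2\pi}{\gamma\tau},\qquad S_b-S_l=\frac{2\pi}{\gamma\tau}\,\frac{\tau_R+\tau_0/2}{\tau_b}.
$$

It follows that $\partial_\varepsilon(b-a)=0$ and $\partial_\sigma(b-a)=\gamma\tau(S_u-S_l)/\pi=2$. Reflection symmetry gives $b=a$ at $\sigma=0$, and also the symmetry of $\Theta$. At fixed $a$ we have $d\varepsilon/d\sigma=2(\sigma+\gamma S_u)$, which yields $X=\gamma\tau_b(S_u-S_b)$. Likewise $Y=\gamma\tau_b(S_b-S_l)$. This proves (4).

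Finally, $\sum_i\xi_i=0$ and $V-\varepsilon=4\gamma^2\prod_i\sinh\frac{\xi-\xi_i}{2}$. For $\sigma,\xi>0$ we have $V(\xi)>V(-\xi)$. Hence $\xi_1+\xi_4<0<\xi_2+\xi_3$, so the right well is the narrower one. The product formula then shows that $V-\varepsilon$ is smaller at a given distance beyond $\xi_4$ than at the same distance beyond $\xi_1$. Thus $\tau_R>\tau_L$. ∎

The ratio $K=X/Y$ equals $|da/db|$ along a contour of $\Theta$. On the classical separatrix it is Kruskal's return probability $K_{\rm cl}$.

### C. The return probability

Our result is expressed through the *ideal lattice* of Ref. [5]. Upper line $n\in\mathbb Z$ meets the lower lines in order of increasing $m$. Lower line $m\in\mathbb Z$ meets the upper lines in order of decreasing $n$. At crossing $(n,m)$ the upper and lower amplitudes are transformed by

$$
\begin{pmatrix}\sqrt{1-s}&-\sqrt s\,e^{-i\theta_{nm}}\\ \sqrt s\,e^{i\theta_{nm}}&\sqrt{1-s}\end{pmatrix},
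\qquad s=1-e^{-z},\quad z=e^{x_{nm}}. \tag{5}
$$

Here $x_{nm}=x_0+Yn+Xm$ with $0<X<Y$, and the $\theta_{nm}$ are independent uniform phases. Staying on a line is a diabatic passage, and switching lines is an adiabatic one.

The amplitude $F_{mn}$ from upper line $n$ to lower line $m$ involves only crossings with $n'\le n$ and $m'\le m$. It is well defined because $\sum\sqrt s$ converges over that quadrant. Put

$$p_m=\sum_n|F_{mn}|^2 .$$

The distribution of $p_m$ depends only on the *offset* $x=x_0+Xm$ modulo $Y$. Let $\mathbb E$ average over phases and $\langle\cdot\rangle$ over the offset. The quantum Kruskal theorem states that $\langle\mathbb Ep\rangle=K$. We need the variance

$$
v(X,Y)=\langle\mathbb Ep^2\rangle-K^2 .
$$

**Theorem 1.** *Let $0<I<a_s(0)$, and put $\kappa_1=2\Theta(I,I)$ and $\kappa_2=2\Theta(I,0)$. Draw $T$ uniformly from $[T_N,2T_N]$, where $h\ln T_N\to\kappa>0$. For $\kappa<\kappa_2$ define $b_*$ by $2\Theta(I,b_*)=\kappa$, and evaluate $X$ and $Y$ at $a=\min(I,b_*)$, $b=\max(I,b_*)$. Then for almost every $(I,\kappa)$, in probability,*

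$$
P_{\rm ret}\longrightarrow
\begin{cases}
K+v/K, & 0<\kappa<\kappa_1,\\
1-K+K^2+v, & \kappa_1<\kappa<\kappa_2,\\
1, & \kappa>\kappa_2 .
\end{cases} \tag{6}
$$

Convergence in probability means that the fraction of sweep times with any fixed deviation from (6) tends to zero. The oscillations with $T$ therefore disappear in this sense. Applying the quantum Kruskal theorem independently at each separatrix crossing would give (6) with $v=0$.

**Theorem 2.** *For all $0<X<Y$ we have $0<v<K(1-K)$ and*

$$
v\le\frac Y{48}+\frac2e\,(e^Y-1)K(1-K). \tag{7}
$$

*If $Y\le(1-K)^2/16$, then $v\ge c(K)Y$, with $c$ continuous and positive on $(0,1)$. If instead $Y\to\infty$ while $X\to X_0\in(0,\infty)$, then*

$$
K+\frac vK\longrightarrow\frac2{X_0}\ln\cosh\frac{X_0}2 . \tag{8}
$$

## III. Quantum lattice picture

### A. Reduction to avoided crossings

We use two standard results of one-dimensional WKB theory. Both are uniform for energies that stay away from the barrier top.

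**(W1)** Up to $O(h^\infty)$, the spectrum of (3) is the union of the Bohr-Sommerfeld ladders of the wells. Each ladder has a complete asymptotic expansion in $h$, whose coefficients are smooth functions of $\sigma$ and of $a=h(n+\frac12)$ or $b=h(m+\frac12)$. The leading term is the energy $\varepsilon_u(a,\sigma)$ or $\varepsilon_l(b,\sigma)$ of the classical orbit with that action [13].

**(W2)** Where upper level $n$ meets lower level $m$, the minimal gap in $\varepsilon$ is

$$
g=\frac{2h}{\tau}\,e^{-\Theta(a,b)/h}\,[1+o(1)]
$$

for $a$ and $b$ bounded away from zero. The weaker relation $h\ln g=-\Theta+o(1)$ holds down to the bottoms of the wells [14].

We take only eigenvalues from (3). The time evolution remains that of (1). Below, $C$ denotes constants independent of $N$.

By (W1), levels approach each other only in pairs, and each pair is separated from the rest by an energy of order one. Up to an error $N^C/T$, a pair therefore evolves under a real $2\times2$ Hamiltonian whose derivatives are bounded by powers of $N$. Its gap is minimal at some $\sigma_{nm}$. Away from this point the gap in $\varepsilon$ grows with slope $4\pi/\tau+o(1)$, by (W1) and Lemma 1.

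Linearizing this Hamiltonian for $|\sigma-\sigma_{nm}|\le T^{-2/5}$ costs an error $N^CT\cdot T^{-6/5}$. Outside this window we use the adiabatic theorem [15]. For a gap $G(\sigma)$ it bounds the error by $N^CT^{-1}(\max G^{-2}+\int G^{-3}d\sigma)$, which is again $O(N^CT^{-1/5})$. There are $O(N^2)$ crossings, so the total error is exponentially small.

The Landau-Zener solution [16] now gives (5) at each crossing, with

$$
z_{nm}=\frac{hT\,e^{-2\Theta/h}}{4\gamma\tau(\sigma_0-\sigma_I)}\,[1+o(1)],\qquad
\theta_{nm}=\varphi(z_{nm})-T\Phi_{nm}. \tag{9}
$$

Near the bottoms of the wells we use only the exponential order of $z_{nm}$. The Stokes phase $\varphi$ is continuous in $z$. The quantity $T\Phi_{nm}$ is the exact dynamical phase along upper line $n$ from $\sigma_I$ to the crossing, and then along lower line $m$ to $\sigma_0$. All dynamical phases are absorbed in this way by passing to the interaction picture on each line. Near the quantum separatrix $2\Theta=\kappa$, the values $x_{nm}=\ln z_{nm}$ thus approach those of the ideal lattice.

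We must check that the state avoids the barrier top. Crossing $(n,m)$ couples the adiabatic levels $n+m$ and $n+m+1$. The level number can therefore rise only through a diabatic passage along an upper line. For any fixed $\eta\in(0,\kappa)$, such passages are negligible where $2\Theta<\kappa-\eta$, and we drop them.

Let $(a',b')$ be the most recent such passage on a path, or its entry into the lattice at $b'=0$. Afterwards $a\le a'\le I$ and $a+b\le a'+b'$, up to $o(1)$. By Lemma 1, $\Theta$ decreases in each variable, and it increases along each antidiagonal away from $a=b$. Hence $2\Theta\ge\kappa-\eta$ if $b'\ge a'$, and $2\Theta\ge\kappa_1$ otherwise, up to $o(1)$. Before entering and after leaving the lattice, the lines also stay below the barrier, because the upper lobe shrinks and the lower lobe grows with $\sigma$.

### B. Equidistribution of the phases

The phases (9) are deterministic and all depend on the single parameter $T$. Nevertheless they behave locally as independent variables.

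**Lemma 2.** *For almost every $(a,b)$ the following holds. Take any finite pattern of crossings whose position tends to $(a,b)$. As $T$ ranges over a subinterval of $[T_N,2T_N]$ of length $\sqrt{T_N}$, their phases become independent and uniform.*

*Proof.* On such an interval the Stokes phases are constant up to $o(1)$. By Weyl's criterion it suffices to bound $|\sum c_{kl}\Phi_{n+k,m+l}|$ below by a power of $h$, for each nonzero finite integer array $c$.

By (W1), $h\Phi_{nm}$ has a complete expansion with smooth coefficients. The leading one is proportional to the analytic function

$$
W(a,b)=\int_{\sigma_I}^{(b-a)/2}\varepsilon_u(a,\sigma)\,d\sigma+\int_{(b-a)/2}^{\sigma_0}\varepsilon_l(b,\sigma)\,d\sigma .
$$

Let $D(\alpha,\beta)$ be the lowest nonzero homogeneous part of the Taylor series of $\sum c_{kl}e^{k\alpha+l\beta}$, and let $r$ be its degree. Our combination of phases is then proportional to $h^{r-1}[D(\partial_a,\partial_b)W+o(1)]$. There are countably many arrays, so it suffices to show that $DW$ is not identically zero. Since $\partial_a\partial_bW=\pi/\tau$, it is enough to show this for $D(1/\tau)$. The case $r=0$ is immediate.

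For $r\ge1$ we approach the classical separatrix. At an energy $\rho$ below the barrier top, the action has the usual form

$$
\delta\equiv a_s(\sigma)-a=\rho\,[A_1\ln(1/\rho)+A_2],
$$

with $A_{1,2}$ analytic in $(\rho,\sigma)$ and $A_1>0$. Also $\tau=2\pi\,\partial_\rho\delta$. Differentiating shows that $\partial_\delta^r(1/\tau)$ has exact order $\delta^{-r}(\ln\delta)^{-2}$. Mixed derivatives in $(\delta,\sigma)$ with fewer than $r$ factors $\partial_\delta$ are $O(\delta^{1-r})$. Consequently

$$
D(\partial_a,\partial_b)\frac1\tau=D\!\left(-1-\frac{a_s'}2,\ \frac{a_s'}2\right)\partial_\delta^r\frac1\tau+O(\delta^{1-r}).
$$

If the left side vanished identically, $D$ would vanish on every normal to the separatrix. These normals fill an interval of directions, because $K_{\rm cl}=1$ at $\sigma=0$ and $K_{\rm cl}<1$ for $\sigma>0$. A nonzero homogeneous polynomial cannot vanish on all of them. ∎

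The analytic function $K$ is not constant, so it is irrational almost everywhere. We now fix $(I,\kappa)$ so that $K$ is irrational and Lemma 2 applies. This excludes a null set, since $(I,\kappa)\mapsto(I,b_*)$ is a diffeomorphism.

### C. Counting states

The next step is a version of the counting argument of Ref. [5], and holds for arbitrary phases. Call $(n_*,m_*)$ a *corner* if it lies within $o(N)$ steps of the point where $X$ and $Y$ are evaluated, and if $|x_{n_*m_*}|\le2Y$.

We modify the lattice in two places:

1. Set $s=0$ in the quadrant $n<n_*$, $m<m_*$.
2. Set $s=1$ at the accessible crossings with $n+m=n_*+m_*-1$ and $n\ge n_*$.

In the quadrant, $\sqrt s$ decays geometrically in both directions. Along the antidiagonal, $x$ grows by $Y-X$ per step, so $\sqrt{1-s}$ decays faster still. At distances of order $N$ from the quantum separatrix, both changes are exponentially small. Summing over the altered crossings, we find that the propagator changes by $O(1)$ in trace norm.

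In the modified lattice, an upper line $n<n_*$ cannot end at $m<m_*$, since this requires a switch in the quadrant. Nor can an upper line $n\ge n_*$ reach $m\ge m_*$. It would have to switch in the quadrant, or else rise to adiabatic level $n_*+m_*$ across the antidiagonal.

Take two corners $(n_1,m_1)$ and $(n_2,m_2)$ with $n_2-n_1=\ell$ large. Let $P_\ell$ project onto the upper lines $n_1\le n<n_2$. Let $\Pi$ project onto the lower lines $m_2\le m<m_1$, of which there are $(\ell/K)[1+o(1)]+O(1)$. We have shown that

$$
\|(1-\Pi)FP_\ell\|\le C, \tag{10}
$$

with $C$ independent of $\ell$. In the ideal lattice the same argument also bounds the contribution of all other upper lines:

$$
\|\Pi F(1-P_\ell)\|\le C. \tag{11}
$$

### D. Return of the ensemble

#### 1. Separatrix reached at positive detuning

Let $\kappa<\kappa_1$, so that $b_*>I$. Divide the ensemble into blocks $P_i$ of fixed length $\ell$, with corresponding disjoint projectors $\Pi_i$. An incomplete last block is negligible. Put $Z_i=\Pi_iFP_i$.

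The sum $Z=\sum_iZ_i$ is a contraction, and (10) gives $\|FP-Z\|^2\le CM/\ell$. Equation (2) therefore becomes

$$
P_{\rm ret}=\frac1M\sum_i\sum_{m,m'}\big[(Z_iZ_i^\dagger)_{mm'}\big]^2+O(\ell^{-1/2}). \tag{12}
$$

Each $Z_i$ involves only one quadrant of crossings. Those with $x<-B$ contribute an amount that vanishes as $B\to\infty$, and the others are finite in number. By Lemma 2, the distribution of each block over $T$ therefore approaches that of an ideal block, uniformly in $i$. It remains to evaluate one long ideal block.

The distribution of an ideal block is unchanged if we multiply each outgoing line by an independent uniform phase. The terms with $m\ne m'$ in (12) thus sum to a variable with mean zero and variance at most $\sum|(Z_iZ_i^\dagger)_{mm'}|^4\le\ell$. They are negligible compared with $\ell$.

By (11), the diagonal elements may be replaced by $p_m$ with a total error $O(1)$. Together with (10) this gives

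$$
\sum_{m\in\Pi}p_m=\ell+O(1). \tag{13}
$$

Averaging (13) over $x_0$ recovers $\langle\mathbb Ep\rangle=K$.

Now restrict the sum that defines $p_m$ to $|x_{nm}|\le B$. The restricted variable is piecewise continuous in the offset. To any accuracy it depends on finitely many nearby phases. Since $K$ is irrational, the offsets are equidistributed, so the law of large numbers applies to this variable and to its square, uniformly in $x_0$.

The restricted variable is at most $p_m$, and its mean tends to $K$ as $B\to\infty$. By (13), the omitted part is therefore negligible on average. Hence

$$
\frac1\ell\sum_{m\in\Pi}p_m^2\longrightarrow\frac{\langle\mathbb Ep^2\rangle}{K}=K+\frac vK
$$

in mean. Letting first $N$ and then $\ell$ tend to infinity in (12) proves the first line of (6).

#### 2. Separatrix reached at negative detuning

For $\kappa_1<\kappa<\kappa_2$, part of the ensemble passes through the adiabatic region and meets the quantum separatrix a second time. We can reduce this case to the previous one.

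A corner $(n_*,m_*)$ now has a mirror image $(m_*,n_*)$, and the antidiagonal between them lies in the adiabatic region. In addition to the modifications of Sec. III C, set $s=0$ in the mirror quadrant $n<m_*$, $m<n_*$.

The upper lines $n_*\le n<m_*$ then enter a triangle, which they can leave only along the lower lines $n_*\le m<m_*$. The two sets have equal size. In an obvious notation, therefore,

$$
FP_{[n_*,m_*)}F^\dagger=\Pi_{[n_*,m_*)}+O(1)
$$

in trace norm. Choose two corners such that $[m_2,m_1)$ is the initial ensemble, and subtract the two identities:

$$
Q+Q'=\Pi_{[n_1,n_2)}+\Pi_{[m_2,m_1)}+O(1),\qquad Q'=FP_{[n_1,n_2)}F^\dagger .
$$

The ensemble $Q'$ has $KM+o(M)$ levels and initial action $b_*$, and it reaches the separatrix at positive detuning. By (10) it lies within $\Pi_{[m_2,m_1)}$, up to $O(1)$ in trace norm. The first line of (6) applies to it, so

$$
\frac1M\operatorname{tr}(Q^{\mathsf T}Q)\longrightarrow K+1-2K+K\Big(K+\frac vK\Big)=1-K+K^2+v .
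$$

This is the second line of (6). The third is proved in Sec. V.

## IV. Failure of quantum ergodization

We now prove Theorem 2. With $\bar p(x)=\mathbb Ep$, the variance has two parts:

$$
v=\big\langle(\bar p-K)^2\big\rangle+\big\langle\operatorname{Var}_\theta p\big\rangle . \tag{14}
$$

The first reflects the discreteness of the lattice, and the second reflects interference.

It is convenient to follow one lower line backward in time. Label the crossings by columns $k\in\mathbb Z$ and rows $l\ge0$, with $z_{kl}=e^{x+Yk-Xl}$. The wave enters along row $0$ and moves toward larger $k$ and $l$. The quantity $p$ is its probability to escape along a column.

Different paths carry different products of phase factors. Thus $\bar p$ is the escape probability of a classical particle that switches lines with probability $s$ at each crossing.

### A. Discreteness

A switching decision carries Fisher information $(\partial_xs)^2/[s(1-s)]=z^2/(e^z-1)$ about the offset. Let $\mathcal I(x)$ be the expected sum of this quantity along the particle's path. The Cramér-Rao inequality, applied to finite portions of the path and then passed to the limit, gives $\bar p'^2\le\mathcal I/4$.

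As $x$ runs over one period, each value of $z$ occurs once in each row. Summing over rows is equivalent to feeding a fixed crossing from all rows with unit weight. By unitarity, each of its two entrances then has total probability at most one. Therefore

$$
\int_0^Y\bar p'^2\,dx\le\frac14\cdot2\int_0^\infty\frac{z\,dz}{e^z-1}=\frac{\pi^2}{12}.
$$

The inequalities of Wirtinger and Cauchy-Schwarz yield

$$
\big\langle(\bar p-K)^2\big\rangle\le\frac Y{48},\qquad \max_x|\bar p-K|\le\sqrt Y . \tag{15}
$$

### B. Interference

At a given crossing, let $w_1$ and $w_2$ be the squared incoming amplitudes. Let $d$ be the classical escape probability for a particle leaving along the column, minus that for a particle leaving along the row.

Reveal the phases in order of increasing $k+l$. The conditional expectation of $p$ is the sum of the current squared amplitudes, each weighted by its classical escape probability. Revealing one phase changes it by $2d\sqrt{s(1-s)w_1w_2}$ times the cosine of a uniform angle. These increments are orthogonal, so

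$$
\operatorname{Var}_\theta p=2\sum_{k,l}s(1-s)\,d^2\,\mathbb E[w_1w_2]. \tag{16}
$$

Row $0$ does not contribute, since only one entrance is occupied there.

#### 1. Upper bound

The wave leaves row $0$ at column $k$ with an independent uniform phase and with probability

$$
\mu_k=(1-e^{-z_{k0}})\,e^{-z_{k0}/(e^Y-1)}\le\mu\equiv\frac{e^Y-1}{e} .
$$

Any later amplitude has the form $\sum_kG_k\sqrt{\mu_k}\,e^{i\theta_{k0}}$. Here $\sum|G_k|^2\le1$, and the $G_k$ do not depend on the phases in row $0$. Averaging the fourth power over these phases gives $\mathbb Ew^2\le2\mu\,\mathbb Ew$. Hence $\mathbb E[w_1w_2]\le\mu\,\mathbb E[w_1+w_2]$.

The sum $\sum s(1-s)d^2\,\mathbb E[w_1+w_2]$ is the mean quadratic variation of the classical particle's conditional escape probability. That is a martingale in $[0,1]$ starting at $\bar p$, so the sum is at most $\bar p(1-\bar p)$. Thus

$$\operatorname{Var}_\theta p\le2\mu\,\bar p(1-\bar p),$$

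which together with (14) and (15) proves (7).

#### 2. Lower bound

For $l\ge1$, consider two paths to the crossing $(k,l)$. The first switches only at $(k,0)$. The second switches only at $(k',0)$ and $(k',l)$, with $k'<k$.

These paths do not meet between their separation and their arrival. No other pair of paths therefore produces the same phase factor in the product of the two incoming amplitudes. By Parseval's identity,

$$
\mathbb E[w_1w_2]\ge\sum_{k'<k}\operatorname{Prob}(\text{first path})\operatorname{Prob}(\text{second path})>0. \tag{17}
$$

Along row $1$ we have $d\to1-\bar p(x-X)$ as $k\to-\infty$. This limit is positive on a set of offsets of positive measure, because $\langle\bar p\rangle=K<1$. Equations (16) and (17) then give $v>0$.

Moreover $p>0$ for all phases, since the path with a single switch dominates $F_{mn}$ when $x_{nm}\to-\infty$. So $p$ cannot take only the values $0$ and $1$, and therefore $v<K(1-K)$.

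Now assume $Y\le(1-K)^2/16$, and put $\lambda=(1-K)/20$. Number the columns so that $e^{-Y}\lambda X<z_{00}\le\lambda X$. Consider the crossings with $-1/Y<k\le0$ and $1\le l\le1/X$, and restrict (17) to $-2/Y<k'\le-1/Y$.

Every switch involved has probability of order $\lambda X$. Every straight segment is traversed with probability at least $e^{-2\lambda}$. Hence $\mathbb E[w_1w_2]\ge c_0(\lambda X)^3/Y$, with an absolute constant $c_0>0$.

A particle leaving such a crossing along its column never switches again with probability at least $e^{-\lambda}$. A particle leaving along its row escapes with probability at most $(K+\sqrt Y)e^{2\lambda}$. This follows from (15), because a particle entering that row from $k=-\infty$ gets this far with probability at least $e^{-2\lambda}$. Consequently $d\ge(1-K)/2$.

There are of order $1/(XY)$ such crossings, so (16) gives

$$
v\ge c_1K^3(1-K)^6\,Y
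$$

with an absolute constant $c_1>0$.

### C. The classical limit

Let $\kappa\to0$ at fixed $I$. The quantum separatrix then lies at a depth $\rho$ of order $\kappa$ below the barrier top. The period $\tau$ grows as $\ln(1/\kappa)$, while $\tau_L$, $\tau_R$ and $\tau_0$ remain smooth.

By (4), $Y$ is of order $1/\ln(1/\kappa)$, and $K=K_{\rm cl}+O(\kappa\ln\frac1\kappa)$ with $0<K_{\rm cl}<1$. Our upper and lower bounds therefore give

$$
\frac{C_1}{\ln(1/\kappa)}\le\lim_{N\to\infty}P_{\rm ret}-K_{\rm cl}\le\frac{C_2}{\ln(1/\kappa)} \tag{18}
$$

for almost every $I$ and almost every small $\kappa$, with positive constants depending on $I$ and $\gamma$.

The classical return probability does emerge, but from above and only logarithmically. The lower bound comes entirely from the interference term in (14), which an incoherent sum of Landau-Zener probabilities omits.

### D. Low-lying ensembles

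Now let $I\to0$ at fixed $\kappa<2\Theta(0,0)$. The turning points of the upper well merge, so $\tau_R$ diverges while $\tau$, $\tau_L$ and $\tau_0$ stay finite. Thus $Y\to\infty$, $X\to X_0\in(0,\infty)$ and $K\to0$.

Paths with a single switch then dominate, as in the Demkov-Osherov model [17]. Such a path has probability

$$
f(x)=(1-e^{-z})e^{-\beta z},\qquad z=e^x,\qquad \beta=\frac1{e^X-1}+\frac1{e^Y-1}.
$$

Put $p^{(1)}(x)=\sum_kf(x+kY)$. Then $\int_0^Yp^{(1)}dx=\ln(1+1/\beta)\to X_0$, whereas $\int_0^Y\bar p\,dx=X$. The remaining paths therefore carry vanishing weight:

$$
\int_0^Y\mathbb E\Big(\sqrt p-\sqrt{p^{(1)}}\Big)^2dx\le\int_0^Y\big(\bar p-p^{(1)}\big)\,dx\longrightarrow0 .
$$

By Cauchy-Schwarz we may replace $p$ by $p^{(1)}$ in $K+v/K=X^{-1}\int_0^Y\mathbb Ep^2dx$. The translates of $f$ separate as $Y\to\infty$, which leaves

$$
\frac1X\int_{-\infty}^\infty f^2\,dx=\frac1X\ln\frac{(2\beta+1)^2}{4\beta(\beta+1)}\longrightarrow\frac2{X_0}\ln\cosh\frac{X_0}2 .
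$$

This proves (8) and completes Theorem 2. For low-lying ensembles the true return probability thus exceeds Kruskal's value by an arbitrarily large factor.

## V. Reversibility by macroscopic quantum tunneling

Let $\kappa>\kappa_2$. An initial level enters the lattice at $(I,0)$, and adiabatic evolution carries it along the antidiagonal $a+b=I$. By Lemma 1, $\Theta$ is largest at the ends of this segment. Every crossing on it therefore has exponentially large $z$, and the level is followed throughout the cycle. This proves the last line of (6), for every such $\kappa$ and even for a single eigenstate.

The threshold is sharp, since $v<K(1-K)$ makes the first two lines of (6) strictly smaller than one. The approach to reversibility is not monotonic, however. As $\kappa\to\kappa_1$ from either side, $K\to1$ and the limiting return probability tends to one. Between $\kappa_1$ and $\kappa_2$ it falls below one again, though never below $3/4$.

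For $I\to0$ the two thresholds merge at the value set by the ground state splitting. At $\sigma=0$ we have $V-V_{\min}=(1-\gamma\cosh\xi)^2$, so the threshold time satisfies

$$
\frac{\ln T}{N}\to\Theta(0,0)=2\Big[\operatorname{arcosh}|u|-\sqrt{1-u^{-2}}\Big].
$$

For $u=-3$ this is about $1.64$, or a factor of about $10^7$ for every ten particles. This agrees with the times of order $10^8$ and $10^{15}$ reported in Ref. [4] for $N=10$ and $N=20$.

## VI. Conclusion

We have obtained the return probability of the Bose-Hubbard dimer across the range of exponentially slow sweeps, from its unitary dynamics. A wide initial ensemble suppresses the oscillations with sweep time, as Ref. [4] anticipated. It does not make the occupations of the intermediate levels uniform. The backward sweep retraces the same crossings with the same phases, so the variance of these occupations adds to the return probability. The quantum Kruskal theorem for a single crossing thus gives only a strict lower bound for the cycle. The classical value is recovered when $N\to\infty$ is followed by $\kappa\to0$, at the logarithmic rate (18).

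Our proof requires $\ln T$ to be proportional to $N$, and it excludes a null set of parameters that we have not identified. It does not cover sweep times polynomial in $N$, such as those of the $N=1000$ simulations in Ref. [4], and it does not conflict with those simulations. Extrapolating (18) suggests a correction of order $1/\ln N$ for slow polynomial sweeps, but this remains a conjecture.
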